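# An explicit cylinder for dg coalgebras, and a short proof of Yalin's model structure on bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yalin proved that positively graded dg bialgebras over a pair of operads in distribution form a cofibrantly generated model category in characteristic zero. We give a short proof. Its main ingredient is an explicit cylinder for coalgebras over a symmetric operad: tensor with the dual of the polynomial forms on the line, and discard the terms whose polynomial weight exceeds the degree of the coalgebra element. The proof uses no enveloping cooperad, no bar–cobar construction, no left-transfer theorem and no previously constructed model structure.

## 1. Introduction

### The theorem

Let $\mathbb K$ be a field of characteristic zero, and let $\mathrm{Ch}^+$ be the category of chain complexes concentrated in degrees $\ge 1$. Let $P$ and $Q$ be operads in vector spaces, with $Q(0)=0$, $Q(1)=\mathbb K$ and each $Q(r)$ finite-dimensional. We take $P(0)=0$, so that the free algebra functor $P(-)$ is a monad on $\mathrm{Ch}^+$. This is implicit in [Ya] and loses nothing (see the end of §2).

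A *coalgebra* is a $Q$-coalgebra in $\mathrm{Ch}^+$. That is, it is a complex $X$ with chain maps $\Delta_q\colon X\to X^{\otimes r}$, linear in $q\in Q(r)$ and compatible with the unit, compositions and permutations. For degree reasons, $\Delta_qx=0$ when $r>|x|$. So coalgebras are the same as coalgebras over the comonad
$$G(X)=\bigoplus_{r\ge1}Q(r)^*\otimes_{\Sigma_r}X^{\otimes r}.$$

Fix a mixed distributive law $\lambda\colon PG\to GP$, for instance one coming from a distributive law of operads in the sense of Fox and Markl [FM]. A *bialgebra* is an object $A$ of $\mathrm{Ch}^+$ with an algebra structure $\alpha\colon PA\to A$ and a coalgebra structure $\rho\colon A\to GA$ such that
$$\rho\circ\alpha=G\alpha\circ\lambda_A\circ P\rho .$$
Write $\mathcal C$ and $\mathcal B$ for the categories of coalgebras and bialgebras. Let $U\colon\mathcal B\to\mathcal C$ be the forgetful functor and $F$ its left adjoint.

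Taking one map from each isomorphism class, define two sets of coalgebra maps:

- $I$ consists of the injections with finite-dimensional target;
- $J$ consists of the injective quasi-isomorphisms whose target has at most countable dimension.

**Theorem** (Yalin [Ya, Theorems 0.1 and 0.2]).

(a) *The category $\mathcal C$ has a model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrations are the injections. It is cofibrantly generated by $I$ and $J$.*

(b) *The category $\mathcal B$ has a model structure in which $f$ is a weak equivalence, or a fibration, exactly when $Uf$ is one in $\mathcal C$. It is cofibrantly generated by $FI$ and $FJ$.*

Part (b) is the main theorem of [Ya]. We prove both parts.

### Previous proofs

The central difficulty is the following assertion.

> $(\ast)$ A coalgebra map with the right lifting property against all injections is a quasi-isomorphism.

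Three approaches to it are relevant here.

1. **Products with cofree coalgebras.** Yalin follows the plan of Getzler and Goerss [GG] for coassociative coalgebras. He constructs equalizers and products of coalgebras, and then an enveloping cooperad. With these he shows that $X\times G(V)\to X$ is a quasi-isomorphism for acyclic $V$. He deduces (b) using Hinich's results on $P$-algebras [Hi]. Earlier cases and variants of (a) appear in [Qu2, Ne, GJ, AC].

2. **Bar–cobar duality.** Drummond-Cole and Hirsh [DH] obtain the model structure in (a) as a case of a more general theorem. Their proof rests on Vallette's model structure on conilpotent coalgebras [Va] and on the left-transfer theorem of [B+]. The model structure in (b) then follows from Hinich's theorem and the square theorem of Hess, Kędziorek, Riehl and Shipley [HKRS, §2.3]. This is the shortest earlier derivation I know, but it places $(\ast)$ inside Vallette's theorem.

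3. **Cylinders.** Given cylinder objects, $(\ast)$ follows at once from the dual of Quillen's path object argument [Qu1], [HKRS, §2.2]. However, the cellular interval is not cocommutative, so tensoring with it requires an extra hypothesis on the operad [Sm, HKRS]. Cylinders in the general symmetric case have been built as pullbacks of bar constructions [LG, §6.4].

### What is new

The theorem is Yalin's; the contribution here is the proof. Proposition 1 gives a cylinder by a closed formula, with no extra hypothesis on $Q$. It reduces $(\ast)$ to a direct calculation and replaces the machinery of the first two approaches.

The truncation in this formula has a precedent in deformation theory. For a nilpotent commutative dg algebra $A$, Manetti [Ma, §1] uses the subalgebra
$$A\oplus\bigoplus_{k>0}A^{\lceil k\epsilon\rceil}\otimes(\mathbb K t^k\oplus\mathbb K t^{k-1}dt)\ \subset\ A[t,dt].$$
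Our cylinder is a dual version, with homological degree in place of the powers of $A$. To my knowledge it has not been used to construct these model structures.

The remaining steps adapt familiar arguments and are proved in full. Lemma 4 is the Zorn argument of [GG, Ya]. Lemma 3 replaces their inductive killing of homology classes by closure under a single contraction. Lemma 5 shows that ordinary smallness holds, so the restriction to systems of injections in [Ya] is unnecessary. Lemma 6 is the usual polynomial homotopy proof of the acyclicity statement behind Hinich's theorem. As in [Ya, HKRS], it is checked on underlying $P$-algebras.

## 2. Standard facts

For a set $S$ of maps, $S\text{-inj}$ is the class of maps with the right lifting property against $S$, and $S\text{-cell}$ is the class of transfinite composites of pushouts of maps in $S$. We use three general categorical results.

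**(A) Small object argument and recognition theorem** [Ho, Theorems 2.1.14 and 2.1.19]. Let $\mathcal M$ be complete and cocomplete, and let $S,T$ be sets of maps with small domains. Every map factors as a map in $S\text{-cell}$ followed by one in $S\text{-inj}$. Suppose that a class $W$ contains the identities, is closed under retracts, has the two-out-of-three property, and satisfies
$$S\text{-inj}=T\text{-inj}\cap W,\qquad T\text{-cell}\subset W .$$
Then $\mathcal M$ is a model category with weak equivalences $W$, cofibrantly generated by $S$ and $T$. Its fibrations are $T\text{-inj}$, and its cofibrations are the retracts of maps in $S\text{-cell}$.

**(B) Completeness** [AR, Chapter 1]. A cocomplete category is complete if it has a set of finitely presentable objects of which every object is a directed colimit.

**(C) Distributive laws** ([Be]; see [Me] for the mixed case). Mixed distributive laws $PG\to GP$ correspond bijectively to liftings of the monad $P$ to $G$-coalgebras, and also to liftings of the comonad $G$ to $P$-algebras. The bialgebras are both the algebras over the lifted monad and the coalgebras over the lifted comonad.

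Monadic forgetful functors create limits, and comonadic ones create colimits. Therefore:

- Colimits in $\mathcal C$ exist and are computed in complexes.
- The functor $U$ creates limits. Its left adjoint $F$ is given on underlying $P$-algebras by $FX=P(X)$.
- Colimits in $\mathcal B$ exist and are computed in $P$-algebras.

A colimit of $P$-algebras $A_i$ is a quotient of $P(\bigoplus A_i)$. It is thus the same whether formed among positively graded or among all $\mathbb Z$-graded dg $P$-algebras. Filtered colimits of $P$-algebras are computed in complexes, so $U$ preserves filtered colimits.

We also use one fact of linear algebra.

**(D)** If an inclusion $E\subset D$ of complexes over a field is a quasi-isomorphism, then $D=E\oplus V$ for a subcomplex $V$ with a contraction $s$, meaning that $ds+sd=1_V$.

*On constants.* Suppose that $P(0)\neq0$ and that $\lambda$ is given on non-negatively graded complexes. Constants vanish in positively graded $P$-algebras, so these are the algebras over the quotient $\bar P$ of $P$ by the ideal generated by $P(0)$. The lifted comonad $G$ preserves them. By (C), we may replace $P$ by $\bar P$ without changing $\mathcal B$ or $U$.

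## 3. The cylinder

Let $L$ be the complex with basis $a_k$ ($k\ge0$) in degree $0$ and $b_k$ ($k\ge1$) in degree $1$, with differential
$$db_k=k\,a_k .$$
Call $k$ the *weight*. Put $b_0=0$ and define
$$\delta a_k=\sum_{i+j=k}a_i\otimes a_j,\qquad \delta b_k=\sum_{i+j=k}(b_i\otimes a_j+a_i\otimes b_j).$$
This coproduct is dual to the multiplication of the forms $t^k$ and $t^{k-1}dt$, so it is coassociative and cocommutative. It is a chain map because $d\delta b_k=\sum_{i+j=k}(i+j)\,a_i\otimes a_j=\delta db_k$. The counit is the coefficient of $a_0$.

Consequently, for every coalgebra $X$, the complex $L\otimes X$ is a coalgebra, with cooperations
$$L\otimes X\xrightarrow{\ \delta^{(r)}\otimes\Delta_q\ }L^{\otimes r}\otimes X^{\otimes r}\cong(L\otimes X)^{\otimes r},$$
where $\delta^{(r)}$ is the iterated coproduct.

The element $a_0$ represents evaluation at $t=0$. Evaluation at $t=1$ would be the infinite sum $\sum_k a_k$, which does not belong to $L$. We pass to a quotient of $L\otimes X$ in which this sum is finite.

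**Proposition 1.** *For every coalgebra $X$ there are coalgebra maps*
$$X\oplus X\xrightarrow{\ (i_0,i_1)\ }\operatorname{Cyl}X\xrightarrow{\ \pi\ }X$$
*such that $(i_0,i_1)$ is injective, $\pi i_0=\pi i_1=1$, and $i_0$ is chain homotopic to $i_1$.*

*Proof.* Let $N\subset L\otimes X$ be spanned by the elements $a_k\otimes x$ and $b_k\otimes x$ with $x$ homogeneous and $k>|x|$. It is a subcomplex, since $d$ preserves $k$ and does not raise $|x|$.

A cooperation sends such an element to a sum of terms $\pm(l_1\otimes x_1)\otimes\dots\otimes(l_r\otimes x_r)$, where the $l_m$ are basis elements whose weights $k_m$ satisfy
$$k_1+\dots+k_r=k>|x|=|x_1|+\dots+|x_r| .$$
Hence $k_m>|x_m|$ for some $m$, and that factor lies in $N$. So the cooperations descend to
$$\operatorname{Cyl}X=(L\otimes X)/N .$$

Write $a_kx$ and $b_kx$ for the classes of $a_k\otimes x$ and $b_k\otimes x$. Let $\pi$ be induced by the counit of $L$, and set
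$$i_0x=a_0x,\qquad i_1x=\sum_{k\ge0}a_kx,\qquad hx=\sum_{k\ge1}\frac1k\,b_kx .$$
The sums are finite, because the terms with $k>|x|$ vanish.

The maps $\pi$ and $i_0$ are coalgebra maps, since they come from the dg coalgebra maps $L\to\mathbb K$ and $\mathbb K a_0\subset L$. The map $i_1$ commutes with $d$. It is also a coalgebra map: if $\Delta_qx=\sum_{(x)}x_1\otimes\dots\otimes x_r$, then
$$\Delta_q(i_1x)=\sum_{(x)}\ \sum_{k_1,\dots,k_r\ge0}a_{k_1}x_1\otimes\dots\otimes a_{k_r}x_r=i_1^{\otimes r}(\Delta_qx).$$

Clearly $\pi i_0=\pi i_1=1$. For $x,y\in X_n$, the components of $i_0x+i_1y$ in weights $0$ and $1$ are $a_0(x+y)$ and $a_1y$. Since $X$ is positively graded, $N$ is zero in these two weights. So $(i_0,i_1)$ is injective.

Finally, $d(b_kx)=k\,a_kx-b_k\,dx$ gives $dh+hd=i_1-i_0$. ∎

**Corollary 2.** *Assertion $(\ast)$ holds.*

*Proof.* Let $p\colon X\to Y$ have the right lifting property against all injections. Lifting against $0\to Y$ gives $\sigma\colon Y\to X$ with $p\sigma=1$. The commutative square
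$$\begin{array}{ccc}
X\oplus X&\xrightarrow{\ (\sigma p,\,1)\ }&X\\
{\scriptstyle(i_0,i_1)}\big\downarrow&&\big\downarrow{\scriptstyle p}\\
\operatorname{Cyl}X&\xrightarrow{\quad p\pi\quad}&Y
\end{array}$$
has a lift $H$. Then $\sigma p=Hi_0$ is chain homotopic to $Hi_1=1$. So $p$ is a chain homotopy equivalence. ∎

## 4. Small coalgebras

**Lemma 3.** *Let $x$ be a homogeneous element of a coalgebra $D$.*

(i) *The element $x$ lies in a finite-dimensional subcoalgebra.*

(ii) *If $E\subset D$ is a subcoalgebra with $D/E$ acyclic, then $x$ lies in a subcoalgebra $B$ of at most countable dimension with $B/(B\cap E)$ acyclic.*

*Proof.* Fix a basis of each $Q(r)$. For each nonzero homogeneous $y\in D$ and each basis element $q$ of arity $2\le r\le|y|$, write $\Delta_qy$ as a finite sum of tensor products of nonzero homogeneous elements, each product having degree $|y|$. Call the factors that occur, together with $dy$ if it is nonzero, the *children* of $y$. The span of any set of homogeneous elements closed under taking children is a subcoalgebra.

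(i) Each element has finitely many children, all of smaller degree. So $x$ and its descendants form a finite set.

(ii) Write $D=E\oplus V$ as in (D), and extend $s$ by zero on $E$. Count $sy$, if it is nonzero, as one more child of $y$. Now $x$ and its descendants form a countable set. Their span $B$ is a subcoalgebra stable under $s$. Since $s(E)=0$ and $1-ds-sd$ is the projection onto $E$, the map $s$ induces a contraction of $B/(B\cap E)$. ∎

**Lemma 4.** *Maps in $I\text{-inj}$ have the right lifting property against all injections of coalgebras. Maps in $J\text{-inj}$ have it against all injective quasi-isomorphisms of coalgebras.*

*Proof.* We prove both statements at once; the words in brackets apply to the second. Consider a lifting problem for an inclusion $C\subset D$ [with $D/C$ acyclic] against a map $p\colon X\to Y$ in the given class.

Order by extension the partial lifts $g\colon E\to X$ defined on subcoalgebras $C\subset E\subset D$ [with $E/C$ acyclic]. There is one with $E=C$. The union of a nonempty chain of them is another [because homology commutes with directed unions]. By Zorn's lemma there is a maximal one, $(E,g)$. [Then $D/E$ is acyclic.]

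Let $x\in D$ be homogeneous. Lemma 3 gives a subcoalgebra $B\ni x$ such that $B\cap E\to B$ is isomorphic to a map in $I$ [respectively, in $J$]. Here $B\cap E$ is a subcoalgebra because $B^{\otimes r}\cap E^{\otimes r}=(B\cap E)^{\otimes r}$.

By the hypothesis on $p$, the restriction $g|_{B\cap E}$ extends to a lift on $B$. This glues with $g$ to give a lift on the pushout $E\sqcup_{B\cap E}B=E+B$. [Since $(E+B)/E\cong B/(B\cap E)$ is acyclic, so is $(E+B)/C$.] Maximality gives $x\in E$. Hence $E=D$. ∎

**Lemma 5.** *The categories $\mathcal C$ and $\mathcal B$ are complete and cocomplete. The domains of the maps in $I$, $J$, $FI$ and $FJ$ are small.*

*Proof.* Cocompleteness was noted in §2. Let $C$ be a coalgebra with a finite (respectively, countable) homogeneous basis. A morphism $f\colon C\to X$ is a choice of an element $f(x)\in X_{|x|}$ for each basis element $x$, subject to the equations
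$$df(x)=f(dx),\qquad \Delta_qf(x)=f^{\otimes r}(\Delta_qx),$$
where $q$ runs through the basis elements of arity $r\le|x|$. These are finitely (respectively, countably) many elements and equations. Tensor powers commute with filtered colimits, so $\mathcal C(C,-)$ preserves filtered (respectively, $\aleph_1$-filtered) colimits.

The same holds for $\mathcal B(FC,-)=\mathcal C(C,U-)$, because $U$ preserves filtered colimits. This proves smallness.

In particular, finite-dimensional coalgebras are finitely presentable. By Lemma 3(i), every coalgebra is a directed union of them. So $\mathcal C$ is complete by (B). Since $U$ creates limits, $\mathcal B$ is complete too. ∎

## 5. Attaching acyclic cells to a bialgebra

**Lemma 6.** *Every map in $FJ\text{-cell}$ is a quasi-isomorphism.*

*Proof.* Filtered colimits in $\mathcal B$ are computed in complexes and commute with homology. It therefore suffices to treat a pushout $u\colon A\to A'$ of a single map $FC\to FD$, where $C\to D$ is in $J$.

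Write $D=C\oplus V$ as complexes, with a contraction $s$ of $V$, as in (D). Pushouts in $\mathcal B$ are computed in $P$-algebras. So, as a map of $P$-algebras, $u$ is the canonical map
$$A\longrightarrow A'=A\sqcup P(V).$$
Let $w\colon A'\to A$ be the $P$-algebra map that is the identity on $A$ and zero on $V$. Then $wu=1$.

Let $\Omega=\mathbb K[t]\oplus\mathbb K[t]\,dt$ be the commutative dg algebra of polynomial forms, with $|dt|=-1$. Then $\Omega\otimes A'$ is a $\mathbb Z$-graded dg $P$-algebra. Define a $P$-algebra map $\Phi\colon A'\to\Omega\otimes A'$ by
$$\Phi(ua)=1\otimes ua\quad(a\in A),\qquad \Phi(v)=t\otimes v+dt\otimes sv\quad(v\in V).$$
This is legitimate because the second formula is a chain map on $V$:
$$d\Phi(v)=t\otimes dv+dt\otimes(v-dsv)=\Phi(dv).$$

Let $e_0,e_1\colon\Omega\otimes A'\to A'$ be the evaluations at $t=0$ and $t=1$, with $dt\mapsto0$. Checking on $A$ and on $V$ gives $e_0\Phi=uw$ and $e_1\Phi=1$.

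Since $H_*(\Omega)=\mathbb K$, the inclusion $A'\to\Omega\otimes A'$ is a quasi-isomorphism. Both evaluations are left inverse to it, so they agree on homology. Thus $uw$ induces the identity on homology, and $u$ is a quasi-isomorphism. ∎

## 6. Proof of the theorem

In either category, let $W$ be the class of quasi-isomorphisms. It contains the identities, is closed under retracts and has the two-out-of-three property. By Lemma 5, it remains to check the two displayed conditions in (A).

**(a)** Colimits in $\mathcal C$ are computed in complexes. Hence maps in $I\text{-cell}$ are injective, and $J\text{-cell}\subset W$. We claim that
$$I\text{-inj}=J\text{-inj}\cap W. \tag{1}$$

By Lemma 4, a map in $I\text{-inj}$ lifts against all injections. So it lies in $J\text{-inj}$, and it lies in $W$ by Corollary 2.

Conversely, let $p\in J\text{-inj}\cap W$. Factor it as $p=p'j$ with $j\in I\text{-cell}$ and $p'\in I\text{-inj}$. We have just seen that $p'\in W$, so $j$ is an injective quasi-isomorphism. By Lemma 4 there is a map $g$ with $gj=1$ and $pg=p'$. Thus $p$ is a retract of $p'$ and lies in $I\text{-inj}$. This proves (1).

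Now (A) gives a model structure on $\mathcal C$, cofibrantly generated by $I$ and $J$. Its cofibrations are retracts of maps in $I\text{-cell}$, so they are injective. Conversely, every injection is a cofibration by Lemma 4.

**(b)** By adjunction and (1),
$$FI\text{-inj}=U^{-1}(I\text{-inj})=U^{-1}(J\text{-inj}\cap W)=FJ\text{-inj}\cap W .$$
Lemma 6 gives $FJ\text{-cell}\subset W$. So (A) gives a model structure on $\mathcal B$, cofibrantly generated by $FI$ and $FJ$.

Its weak equivalences are the quasi-isomorphisms. Its fibrations form the class $FJ\text{-inj}=U^{-1}(J\text{-inj})$, so they are the maps $f$ for which $Uf$ is a fibration of coalgebras. As in any model category, its cofibrations are the maps with the left lifting property against acyclic fibrations. ∎
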